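\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ks}{\mathcal K}
\newcommand{\St}{\mathfrak S}
\newcommand{\A}{\mathcal A}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\sco}{\sigma\textup{-}\!\operatorname{co}}
\newcommand{\mco}{\mu\textup{-}\!\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}\,}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{On coincidence of convex hulls and on the exact scope of the discrete convex roof construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
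\maketitle

\begin{abstract}
We remove the boundedness and growth conditions from Shirokov's theorem on coincidence of convex hulls of a function on the set of quantum states, and give a condition under which the discrete and continuous convex roofs coincide at all states.

For an arbitrary lower semicontinuous generating function $f$ we show that the discrete convex roof is an entanglement monotone if and only if $f(\rho)\to0$ as $\Tr\sqrt\rho\to1$. If $f$ is continuous on a quasi-Banach operator ideal and takes its largest value outside it, the two roofs coincide if and only if the ideal is normable. For the Renyi entropy of order $p$ they coincide if and only if $p\ge1/2$. For $p<1/2$ the discrete roof is infinite at an explicit separable state.
\end{abstract}

\section*{Introduction}

A function on the set of states of an infinite-dimensional quantum system can be made convex by means of finite ensembles, of countable ensembles, or of arbitrary probability measures. The results differ in general. The main theorem of Shirokov's paper \cite{Sh} states that they agree at states of finite generalized energy under three conditions: the function is upper semicontinuous on each set of bounded energy, it is bounded on each such set, and it grows at most linearly with the energy.

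The same paper compares the discrete and the continuous convex roof constructions of entanglement monotones. The continuous roof of a lower semicontinuous generating function is always an entanglement monotone. The discrete one can be `false', that is, positive at a separable state. The example in \cite{Sh} uses a separable state from \cite{HSW} and a generating function that is discontinuous already for a qubit. For the von Neumann entropy the question remained open until Ma, Shirokov and Zhang \cite{MSZ} proved that the two versions of the Entanglement of Formation coincide. Their proof uses a convex functional designed for this entropy. We know of no earlier criterion that tells for which generating functions the discrete construction works.

In \S\,\ref{s2} we show that the second and the third conditions of the main theorem of \cite{Sh} are superfluous. We also prove a coincidence condition for convex roofs that involves no restriction on the state. Here we use the idea of \cite{MSZ} of averaging vectors instead of states.

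In \S\,\ref{s3} we find the exact supremum of the discrete roof over separable states, for every lower semicontinuous generating function. This determines when the discrete construction is `false'. We then show that for functions adapted to a quasi-Banach ideal the condition of \S\,\ref{s2} is also necessary. In particular, there is a discrete roof which is an entanglement monotone but differs from the continuous one.

In \S\,\ref{s4} both criteria are made explicit for the entropies $\varphi(\Tr h(\rho))$. This settles the whole range of Renyi entropies, for entanglement monotones and for outputs of channels. The theorem of \cite{MSZ} is the case of order $1$. The question that we leave open is stated in \S\,\ref{s5}.

\section{Preliminaries}\label{s1}

All Hilbert spaces are separable, and $\St(\Hs)$ is the set of states on $\Hs$ with the trace norm metric. Let $f\colon\St(\Hs)\to(-\infty,+\infty]$ be Borel and lower bounded. The values $\co f(\rho)$, $\sco f(\rho)$ and $\mco f(\rho)$ are the infima of $\int f\,d\mu$ over, respectively, finitely supported, countably supported and all Borel probability measures $\mu$ with barycenter $\rho$. The greatest lower semicontinuous convex minorant of $f$ is denoted by $\cco f$. One has
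$$\cco f\le\mco f\le\sco f\le\co f.$$
If $f$ is given on pure states and only measures on pure states are allowed, the second and third infima define the \emph{discrete roof} $f_*^\sigma$ and the \emph{continuous roof} $f_*^\mu\le f_*^\sigma$.

For a lower semicontinuous affine function $\alpha\colon\St(\Hs)\to[0,+\infty]$ put $\A_c=\{\rho\mid\alpha(\rho)\le c\}$. We use the following facts from \cite{Sh}.

\begin{itemize}
\item[P1)] If $f$ is lower semicontinuous, then $\mco f=\cco f$ (Proposition 1). If $f$ is also concave, then $\sco f$ and $\mco f$ are the discrete and the continuous roofs of its restriction to pure states (Proposition 5).
\item[P2)] The value of $\alpha$ at the barycenter of $\mu$ equals $\int\alpha\,d\mu$ (Corollary A-1).
\item[P3)] If $f$ has an upper semicontinuous restriction to each $\A_c$, then so does $\co f$ (Lemma 4).
\end{itemize}

It is convenient to work with unnormalized vectors. A nonnegative Borel function $f$ on pure states has the \emph{homogeneous form}
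$$F(\psi)=\|\psi\|^2f\bigl(\pr\psi/\|\psi\|^2\bigr),\qquad F(0)=0,$$
which satisfies $F(z\psi)=|z|^2F(\psi)$. For a positive trace class operator $A$ put
$$F^\sigma(A)=\inf\Bigl\{\sum_jF(\psi_j)\Bigm|\sum_j\pr{\psi_j}=A\Bigr\}.$$
This function is homogeneous and subadditive, and it equals $f_*^\sigma$ on states.

Expectation is denoted by $\Ex$. Every probability measure on pure states is the law of $\pr\xi$ for a random unit vector $\xi$: fix the phase by making the first nonzero coordinate positive. Conversely, let $\xi$ be a random vector with $0<\Ex\|\xi\|^2<\infty$. Weighting the state of $\xi$ by $\|\xi\|^2$ gives
\begin{equation}\label{e1}
f_*^\mu(\omega_\xi)\le\frac{\Ex F(\xi)}{\Ex\|\xi\|^2},\qquad\text{where}\quad\omega_\xi=\frac{\Ex\pr\xi}{\Ex\|\xi\|^2}.
\end{equation}

If a separable Banach space $X$ is continuously embedded in $\Hs$, then by the Lusin--Souslin theorem \cite[15.1]{Ke} its Borel sets are exactly the Borel subsets of $\Hs$ contained in $X$. So a random vector of $\Hs$ with values in $X$ is a random vector of $X$.

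\section{The main theorem}\label{s2}

\begin{theorem}\label{t1}
{\rm A)} Let $f\colon\St(\Hs)\to(-\infty,+\infty]$ be a Borel lower bounded function whose restriction to each $\A_c$ is upper semicontinuous. Then
$$\co f=\sco f=\mco f\quad\text{on}\quad\bigcup_{c>0}\A_c,$$
and this function is upper semicontinuous on each $\A_c$. If $f$ is also lower semicontinuous on $\St(\Hs)$, then on each $\A_c$ this function equals $\cco f$ and is continuous.

{\rm B)} Let $f$ be a Borel function on pure states with values in $[0,+\infty]$. Suppose that a separable Banach space $X$ is continuously embedded in $\Hs$, that $F$ is finite and upper semicontinuous on $(X,\|\cdot\|_X)$, and that $F(\psi)=\|\psi\|^2\sup f$ for $\psi\notin X$. Then $f_*^\sigma=f_*^\mu$ on the whole of $\St(\Hs)$.
\end{theorem}

\begin{proof}
A) We may assume $f\ge0$. Let $\mu$ have barycenter $\rho_0$ with $\alpha(\rho_0)<\infty$, let $\int f\,d\mu<\infty$, and fix $\varepsilon>0$. By P2), $\mu$ is carried by the set $G$ where both $\alpha$ and $f$ are finite.

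Let $U$ run over a countable base of open balls and $c$ over the integers $\ge2$. Put $M(U,c)=\sup_{U\cap\A_c}f$. By upper semicontinuity the Borel sets
$$\{\rho\in G\cap U\cap\A_{c-1}\mid M(U,c)\le f(\rho)+\varepsilon\}$$
cover $G$. Make them disjoint and drop the null ones. We obtain sets $B_1,B_2,\dots$ of measures $\pi_i>0$, with associated $U_i$, $c_i$ and $M_i=M(U_i,c_i)<\infty$, such that
$$\sum_i\pi_i=1,\qquad\sum_i\pi_iM_i\le\int f\,d\mu+\varepsilon.$$
The barycenter $\rho_i$ of the normalized restriction of $\mu$ to $B_i$ lies in $U_i\cap\A_{c_i-1}$. Hence $f(\rho_i)\le M_i$.

Now merge the tail of the ensemble $\{\pi_i,\rho_i\}$ with its first member:
$$\tau_n=\sum_{i>n}\pi_i,\qquad\sigma_n=\frac1{\pi_1+\tau_n}\Bigl(\pi_1\rho_1+\sum_{i>n}\pi_i\rho_i\Bigr).$$
Clearly $\sigma_n\to\rho_1$. Since $\sum_i\pi_i\alpha(\rho_i)=\alpha(\rho_0)<\infty$, P2) also gives $\alpha(\sigma_n)\to\alpha(\rho_1)\le c_1-1$. So $\sigma_n\in U_1\cap\A_{c_1}$ for large $n$, and then
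$$\co f(\rho_0)\le(\pi_1+\tau_n)f(\sigma_n)+\sum_{i=2}^n\pi_if(\rho_i)\le\int f\,d\mu+\varepsilon+\tau_nM_1.$$
Thus $\co f(\rho_0)\le\mco f(\rho_0)$. The remaining claims follow from P3) and P1).

B) Let $\xi$ be a random unit vector. Let $\xi'$ equal $\xi$ if $\xi\in X$ and $0$ otherwise, and put $\xi''=\xi-\xi'$. Upper semicontinuity at $0$ and homogeneity show that $F$ is bounded on the unit ball of $X$. So Lemma \ref{l1} below gives $F^\sigma(\Ex\pr{\xi'})\le\Ex F(\xi')$. The spectral decomposition gives
$$F^\sigma(\Ex\pr{\xi''})\le\Ex\|\xi''\|^2\sup f=\Ex F(\xi''),$$
with the convention $0\cdot\infty=0$. Adding these bounds we get $f_*^\sigma(\omega_\xi)\le\Ex F(\xi)$. Hence $f_*^\sigma\le f_*^\mu$.
\end{proof}

The next lemma is a martingale form, for a general Banach space, of the recursion that was introduced in \cite{MSZ} for the von Neumann entropy.

\begin{lemma}\label{l1}
Let $X$ be a separable Banach space continuously embedded in $\Hs$, and let $F\le C\|\cdot\|_X^2$ on $X$. Put
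$$F^+(\psi)=\inf_{r>0}\,\sup\{F(\phi)\mid\|\phi-\psi\|_X\le r\}.$$
Then $F^\sigma(\Ex\pr\xi)\le\Ex F^+(\xi)$ for every random vector $\xi$ in $X$ with $\Ex\|\xi\|^2<\infty$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Take countably many closed balls $B_i\subset X$ of diameter at most $\delta/2$ whose interiors form a base. The function $F^+$ is finite and upper semicontinuous, and the Borel sets
$$\{\psi\in B_i\mid\sup\nolimits_{B_i}F\le F^+(\psi)+\delta\}$$
cover $X$. Making them disjoint gives a partition $\mathcal Q_1$. Refine it successively to countable Borel partitions $\mathcal Q_n$ whose cells have diameter at most $2^{-n}\delta$ in $X$.

Let $\xi_n$ be the conditional mean of $\xi$ given the cell of $\mathcal Q_n$ containing $\xi$, and let $d_n=\xi_{n+1}-\xi_n$. Almost surely $\xi$, $\xi_n$ and $\xi_{n+1}$ lie in the closed convex hull of one cell of $\mathcal Q_n$. Therefore
$$F(\xi_1)\le F^+(\xi)+\delta,\qquad\|d_n\|_X\le2^{-n}\delta,\qquad\|\xi-\xi_n\|_X\le2^{-n}\delta.$$
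The conditional mean of $d_n$ given the cell of $\mathcal Q_n$ is zero, so $\Ex|d_n\rangle\langle\xi_n|=0$. It follows that
$$\Ex\pr\xi=\Ex\pr{\xi_1}+\sum_{n\ge1}\Ex\pr{d_n}$$
in trace norm. Each of $\xi_1,d_1,d_2,\dots$ takes countably many values. Multiplying each value by the square root of its probability, we obtain a countable decomposition of $\Ex\pr\xi$. Its cost is
$$\Ex F(\xi_1)+\sum_{n\ge1}\Ex F(d_n)\le\Ex F^+(\xi)+\delta+C\delta^2/3.$$
Let $\delta\to0$.
\end{proof}

\begin{remark}
Theorem 1 of \cite{Sh} is assertion A under the additional conditions that $f$ is bounded on each $\A_c$ and $\sup_{\A_c}f=O(c)$ as $c\to\infty$. The choice $\alpha\equiv0$ shows that the convex hull of every continuous lower bounded function on $\St(\Hs)$ is continuous and equals its convex closure. Corollary 1 of \cite{Sh} gives this for bounded functions.
\end{remark}

\section{Entanglement monotones}\label{s3}

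\subsection{The generating functions}

From now on $\Hs$ and $\Ks$ are infinite-dimensional. Let $\mathcal F$ be the class of concave, lower semicontinuous, unitarily invariant functions $f\colon\St(\Hs)\to[0,+\infty]$ that vanish exactly on pure states. For $f\in\mathcal F$ let $E^f_\sigma$ and $E^f_\mu$ be the discrete and the continuous roofs of the function $\omega\mapsto f(\Tr_\Ks\omega)$ on pure states of $\Hs\otimes\Ks$. The homogeneous form of this function is denoted by $F$.

By \cite[Theorem 2]{Sh}, $E^f_\mu$ is lower semicontinuous, does not increase under LOCC-operations, and vanishes exactly on separable states. By the same theorem $E^f_\sigma$ is $\sigma$-convex and does not increase under LOCC-operations with countably many outcomes. Since $E^f_\sigma\ge E^f_\mu$, the function $E^f_\sigma$ is an entanglement monotone precisely when it vanishes on all separable states.

Fix bases $|0\rangle,|1\rangle,\dots$ in $\Hs$ and $\Ks$, and identify a vector $\psi\in\Hs\otimes\Ks$ with its matrix $(\psi_{ij})$. Then $\|\psi\|$ is the Hilbert--Schmidt norm and $\Tr_\Ks\pr\psi=\psi\psi^*$. We write $s_1(\psi)\ge s_2(\psi)\ge\dots$ for the singular values and $S_q$ for the Schatten classes. The matrix $1\oplus\psi$ is block diagonal, with the entry $1$ in position $(0,0)$ followed by the block $\psi$.

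\begin{lemma}\label{l2}
Let $f\in\mathcal F$. If $s_n(\phi)\le s_n(\psi)$ for all $n$, then $F(\phi)\le F(\psi)$. In particular, passing to a submatrix does not increase $F$, and
\begin{equation}\label{e2}
F(\psi)\le\delta^{-2}F(1\oplus\delta\psi),\qquad\delta>0.
\end{equation}
\end{lemma}

\begin{proof}
If two states have the same nonzero eigenvalues, each lies in the closure of the unitary orbit of the other. By lower semicontinuity $f$ takes the same value at both. Hence $F(\psi)=\hat f(\diag(s_n^2(\psi)))$, where $\hat f(A)=f(A/\Tr A)\Tr A$. The function $\hat f$ is concave, homogeneous and nonnegative on the positive cone. So it is superadditive, and therefore monotone.
\end{proof}

\subsection{The discrete roof on separable states}

For $f\in\mathcal F$ put
$$\ell(f)=\lim_{\delta\to+0}\,\sup\{f(\rho)\mid\Tr\sqrt\rho\le1+\delta\}\in[0,+\infty].$$

\begin{theorem}\label{t2}
For every $f\in\mathcal F$
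$$\sup\{E^f_\sigma(\omega)\mid\omega\text{ is separable}\}=\ell(f),$$
and the supremum is attained if it is infinite. Hence $E^f_\sigma$ is an entanglement monotone if and only if $f(\rho)\to0$ as $\Tr\sqrt\rho\to1$.
\end{theorem}

\begin{proof}
To prove the upper bound we may assume $\ell(f)<\infty$. Take $X=S_1$. The reduced state $\rho$ of a vector $\phi\ne0$ satisfies $\Tr\sqrt\rho=\|\phi\|_X/\|\phi\|$. This ratio tends to $1$ when $\phi$ tends in $X$ to a product unit vector $\psi$. So $F^+(\psi)\le\ell(f)$ for every such $\psi$. In particular, $F$ is bounded near $1\oplus0$, and by \eqref{e2} it is bounded on the unit ball of $X$. Every separable state has the form $\Ex\pr\xi$ with a random product unit vector $\xi$ \cite[Lemma 1]{HSW}. Lemma \ref{l1} now gives the upper bound.

For the lower bound choose states $\rho_k$ with $\Tr\sqrt{\rho_k}\to1$ and $f(\rho_k)\to\ell(f)$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\rho_k$, and let $a^k=(\sqrt{\lambda_i/\lambda_1})_{i\ge2}$. Since $1\le\sqrt{\lambda_1}\Tr\sqrt{\rho_k}$, we have
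$$\|a^k\|_{\ell^1}\le(\Tr\sqrt{\rho_k})^2-1\to0,\qquad F(1\oplus\diag a^k)=f(\rho_k)/\lambda_1\ge f(\rho_k).$$
Given $\delta>0$, pass to a subsequence with $\sum_k\|a^k\|_{\ell^1}\le\delta$. Arrange the terms of all the $a^k$ in one sequence $b_1,b_2,\dots$. For each $N$, the tail $(b_i)_{i>N}$ contains the whole of $a^k$ for all but finitely many $k$. By Lemma \ref{l2},
$$F(\diag(1,b_{N+1},b_{N+2},\dots))\ge\ell(f).$$
Lemma \ref{l4} below gives a separable state at which $E^f_\sigma\ge(1+\delta)^{-2}\ell(f)$.
\end{proof}

All our lower bounds for the discrete roof come from the following observation.

\begin{lemma}\label{l3}
Let $\xi$ be a random vector with $\Ex\|\xi\|^2<\infty$ and $\xi_{00}=1$ almost surely. Then
$$E^f_\sigma(\omega_\xi)\ge\frac1{\Ex\|\xi\|^2}\,\inf\{F(\Ex[g\xi])\mid g\in L^2,\ \Ex g=1\},$$
where $L^2$ is the space of square integrable complex random variables.
\end{lemma}

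\begin{proof}
The bounded operator $Vg=\Ex[g\xi]$ on $L^2$ satisfies $VV^*=\Ex\pr\xi$. Suppose that $VV^*=\sum_j\pr{\psi_j}$. Then $\pr{\psi_j}\le VV^*$, so $\psi_j=Vg_j$ for some $g_j\in L^2$ by Douglas' lemma \cite{Do}. The $(0,0)$ entry of $\psi_j$ equals $\Ex g_j$. Hence $\sum_j|\Ex g_j|^2=\Ex|\xi_{00}|^2=1$. By homogeneity $F(\psi_j)$ is at least $|\Ex g_j|^2$ times the infimum in the statement. It remains to sum over $j$.
\end{proof}

The states in the next lemma are infinite-dimensional versions of those used by Vidal and Tarrach \cite{VT}. Averaging over a phase was used in \cite{HSW} and \cite{Sh2} to obtain separable states whose countable decompositions contain no product vectors and, respectively, no vectors of finite Schmidt rank.

\begin{lemma}\label{l4}
Let $b_0=1$, $b_i\ge0$ and $\beta=\sum_{i\ge0}b_i<\infty$. Then the state
\begin{equation}\label{e3}
\omega^b=\beta^{-2}\Bigl(\sum_{i,j}b_ib_j|ii\rangle\langle jj|+\sum_{i\ne j}b_ib_j\pr{ij}\Bigr)
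\end{equation}
is separable, and $E^f_\sigma(\omega^b)\ge\beta^{-2}\inf_NF(\diag(1,b_{N+1},b_{N+2},\dots))$.
\end{lemma}

\begin{proof}
Let $\theta_0,\theta_1,\dots$ be independent and uniformly distributed on the unit circle. Put $\xi_{ij}=\sqrt{b_ib_j}\,\theta_i\bar\theta_j$. Then $\xi$ is a product vector, $\|\xi\|=\beta$ and $\xi_{00}=1$. The functions $1$ and $\theta_i\bar\theta_j$, $i\ne j$, are orthonormal, which gives $\omega_\xi=\omega^b$.

Let $g\in L^2$ and $\Ex g=1$. Then
$$\Ex[g\xi]=D(I+T)D,\qquad D=\diag(\sqrt{b_i}),$$
where $T_{ii}=0$ and $T_{ij}=\Ex[g\theta_i\bar\theta_j]$ for $i\ne j$. By Bessel's inequality $T$ is a Hilbert--Schmidt matrix. Fix $\eta\in(0,1)$. Since $T_{00}=0$, for large $N$ the submatrix of $T$ with indices in $J=\{0\}\cup\{i\mid i>N\}$ has norm at most $\eta$. The corresponding submatrix $\psi$ of $\Ex[g\xi]$ then satisfies
$$\|\psi x\|\,\|x\|\ge|\langle x,\psi x\rangle|\ge(1-\eta)\sum_{i\in J}b_i|x_i|^2,\qquad x\in\ell^2(J).$$
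By the max-min principle, $s_n(\psi)\ge(1-\eta)s_n(\diag(b_i)_{i\in J})$ for all $n$. Lemma \ref{l2} gives $F(\Ex[g\xi])\ge(1-\eta)^2F(\diag(b_i)_{i\in J})$. Let $\eta\to0$ and apply Lemma \ref{l3}.
\end{proof}

\subsection{The coincidence criterion}

By an \emph{ideal} we mean a linear space $X\subseteq S_2$ with a complete quasi-norm such that the embedding in $S_2$ is continuous, the matrices with finitely many nonzero entries form a dense subset of $X$, and
$$\|A\psi B\|_X\le\|A\|_{\rm op}\|\psi\|_X\|B\|_{\rm op}$$
for all bounded $A$ and $B$. An ideal is \emph{normable} if its quasi-norm is equivalent to a norm.

We say that $f\in\mathcal F$ is \emph{adapted} to $X$ if $F$ is finite and continuous on $X\setminus\{0\}$ and $F(\psi)=\|\psi\|^2\sup f$ for $\psi\notin X$. For unbounded $f$ this means that $X$ is the set where $F$ is finite, and that $F$ is continuous there. By \eqref{e2} and continuity at $1\oplus0$, an adapted function satisfies $F\le C\|\cdot\|_X^2$. So $F$ is continuous at $0$ as well.

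We say that $f$ has a \emph{maximal gap} if for each $\varepsilon\in(0,1)$ there is a state $\omega$ with
$$E^f_\mu(\omega)<\varepsilon,\qquad E^f_\sigma(\omega)\ge(1-\varepsilon)\sup f.$$
For unbounded $f$ the second inequality means $E^f_\sigma(\omega)=+\infty$.

\begin{theorem}\label{t3}
Let $f\in\mathcal F$ be adapted to an ideal $X$. If $X$ is normable, then $E^f_\sigma=E^f_\mu$ at all states. Otherwise $f$ has a maximal gap.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{t1}, B. Let $X$ be non-normable. By the Aoki--Rolewicz theorem \cite{KPR} there is $r\in(0,1]$ such that $\inf(\sum_i\|\psi_i\|_X^r)^{1/r}$, taken over finite sums $\psi=\sum_i\psi_i$, is an equivalent quasi-norm. It keeps the properties of an ideal, so we may assume that $\|\cdot\|_X^r$ is subadditive. In particular, $\|\cdot\|_X$ is continuous.

The convex hull of the unit ball is unbounded, since otherwise its Minkowski functional would be an equivalent norm. So for a given $k$ there are finite matrices $y_1,\dots,y_m$ with $\|y_i\|_X\le1$ and a probability distribution $(t_i)$ such that $\|\sum_it_iy_i\|_X\ge4^k$. Define
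$$W\colon\mathbb C^m\to X,\qquad Wz=\sum_iz_i\sqrt{t_i}\,y_i.$$
Let $\|Wz\|_X$ attain its maximum $A_k$ over the Euclidean unit sphere at the point $z$. Testing on $(\sqrt{t_i})$ shows that $A_k\ge4^k$.

Let $x_k$ take the value $i$ with probability $|z_i|^2$, and put $\chi_k(i)=\sqrt{t_i}\,y_i/\bar z_i$ for $z_i\ne0$. Then $\Ex\|\chi_k\|_X^2\le1$. For any function $g$ of $x_k$ we have $\Ex[g\chi_k]=W((g(i)z_i)_i)$. Hence
$$\|\Ex\chi_k\|_X=A_k,\qquad\|\Ex[(g-1)\chi_k]\|_X\le A_k\|g-1\|_{L^2},$$
and therefore
\begin{equation}\label{e4}
\|\Ex[g\chi_k]\|_X^r\ge A_k^r\bigl(1-\|g-1\|_{L^2}^r\bigr).
\end{equation}

Take the $x_k$ independent, and put $\phi_k=2^{-k}\chi_k$ and $\zeta=\bigoplus_k\phi_k$. We check the conditions of Lemma \ref{l5} below. Minkowski's inequality in $L^{2/r}$ shows that $\sum_k\|\phi_k\|_X^r$ belongs to $L^{2/r}$. So $\zeta\in X$ almost surely and $\Ex\|\zeta\|_X^2<\infty$. Since $F$ is continuous on $X$ and $F\le C\|\cdot\|_X^2$, condition a) follows by dominated convergence.

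If $g_k\to1$ in $L^2$, then $\|\Ex[g_k\phi_k]\|_X\to\infty$ by \eqref{e4}. The blocks of an element of $X$ have bounded quasi-norms. So the vector in condition b) lies outside $X$, and this condition holds.
\end{proof}

\begin{lemma}\label{l5}
Let $f\in\mathcal F$. Let $x_1,x_2,\dots$ be independent random variables, each taking finitely many values. Let $\phi_k=\phi_k(x_k)$ be square matrices of nonrandom finite sizes, and put $\zeta=\bigoplus_k\phi_k$. Suppose that
\begin{itemize}
\item[\rm a)] $\Ex\|\zeta\|^2<\infty$, and $\Ex F(1\oplus\delta\zeta)\to0$ as $\delta\to0$;
\item[\rm b)] if $0<\delta\le1$, if $g_k=g_k(x_k)\to1$ in $L^2$, and if $\psi=1\oplus\delta\bigoplus_k\Ex[g_k\phi_k]$ belongs to $S_2$, then $F(\psi)=\|\psi\|^2\sup f$.
\end{itemize}
Then $f$ has a maximal gap.
\end{lemma}

\begin{proof}
Put $\xi=1\oplus\delta\zeta$. By a) and \eqref{e1}, $\Ex\|\xi\|^2\to1$ and $E^f_\mu(\omega_\xi)\to0$ as $\delta\to0$.

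Let $g\in L^2$, $\Ex g=1$, and $g_k=\Ex[g\,|\,x_k]$. By independence the functions $g_k-1$ are the projections of $g$ onto mutually orthogonal subspaces. Hence $g_k\to1$ in $L^2$. The vector $\Ex[g\xi]$ is the vector $\psi$ of condition b), and its norm is at least $1$. So $F(\Ex[g\xi])\ge\sup f$. By Lemma \ref{l3}, $E^f_\sigma(\omega_\xi)\ge\sup f/\Ex\|\xi\|^2$.
\end{proof}

Continuity of $F$ is usually checked by means of Ky Fan's inequality
\begin{equation}\label{e5}
s_{2n}(\phi)\le s_{2n-1}(\phi)\le s_n(\psi)+s_n(\phi-\psi).
\end{equation}

\begin{example}
The function $f(\rho)=\frac12((\Tr\sqrt\rho)^2-1)$ generates the convex roof extension of the negativity. Here $F(\psi)=\frac12(\|\psi\|_{S_1}^2-\|\psi\|^2)$, so $f$ is adapted to $S_1$. Its two roofs coincide.
\end{example}

\begin{example}\label{x2}
Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\rho$. For $\gamma>0$ put
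$$f_\gamma(\rho)=\sum_n(n^\gamma-1)\lambda_n=\sum_n\bigl((n+1)^\gamma-n^\gamma\bigr)(1-\lambda_1-\dots-\lambda_n).$$
The second expression shows that $f_\gamma\in\mathcal F$. This function is adapted to the Lorentz ideal $X$ with $\|\psi\|_X^2=\sum_nn^\gamma s_n^2(\psi)$. Indeed, along a sequence converging in $X$ the singular values converge, and by \eqref{e5} the tails of this series are uniformly small. There are three cases.

If $\gamma<1$, then by Hardy's inequality the replacement of $s_n$ by $(s_1+\dots+s_n)/n$ gives an equivalent norm. The two roofs coincide.

If $\gamma>1$, then Lemma \ref{l4} with $b_i=i^{-(1+\gamma)/2}$, $i\ge1$, gives a separable state at which the discrete roof is infinite.

If $\gamma=1$, then $f_1(\rho)\le\sum_{i<j}\sqrt{\lambda_i\lambda_j}=\frac12((\Tr\sqrt\rho)^2-1)$. By Theorem \ref{t2} the discrete roof is an entanglement monotone. However, $X$ is not normable. The matrix $\diag(1,\frac12,\dots,\frac1m)$ has squared quasi-norm $L_m=\sum_{n\le m}1/n$. The mean of its $m$ cyclic permutations is $(L_m/m)I_m$, which has squared quasi-norm at least $L_m^2/2$. So the discrete roof is infinite at states where the continuous one is arbitrarily small. Thus vanishing on separable states does not imply coincidence.
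\end{example}

\section{The generalized entropies}\label{s4}

\subsection{The explicit criteria}

Let $h$ be a continuous concave function on $[0,1]$, positive on $(0,1)$, with $h(0)=h(1)=0$. Let $\varphi\colon[0,+\infty]\to[0,+\infty]$ be continuous, concave and nondecreasing, with $\varphi(0)=0$ and $0<\varphi(u)<\infty$ for $0<u<\infty$. Then the function
\begin{equation}\label{e6}
f(\rho)=\varphi(\Tr h(\rho))
\end{equation}
belongs to $\mathcal F$.

\begin{theorem}\label{t4}
Let $f$ be given by \eqref{e6}.

{\rm A)} The function $E^f_\sigma$ is an entanglement monotone if and only if $h(t)=O(\sqrt t)$ as $t\to0$. Otherwise $\ell(f)=\sup f$.

{\rm B)} One has $E^f_\sigma=E^f_\mu$ if and only if there is a constant $C$ such that
\begin{equation}\label{e7}
\frac{h(u)}{\sqrt u}\le C\,\frac{h(t)}{\sqrt t}\qquad\text{for}\quad0<u\le t\le\tfrac12.
\end{equation}
Otherwise $f$ has a maximal gap.
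\end{theorem}

\begin{proof}
A) Let $h(t)\le C\sqrt t$ and let $\lambda_1$ be the largest eigenvalue of $\rho$. If $\Tr\sqrt\rho\to1$, then $\lambda_1\to1$ and
$$\Tr h(\rho)\le h(\lambda_1)+C(\Tr\sqrt\rho-\sqrt{\lambda_1})\to0.$$
Conversely, let $t_k\to0$ and $h(t_k)/\sqrt{t_k}\to\infty$. Put $n_k=\lceil(h(t_k)\sqrt{t_k})^{-1/2}\rceil$. Then $n_k\sqrt{t_k}\to0$ and $n_kh(t_k)\to\infty$. The states with $n_k$ eigenvalues $t_k$ and one eigenvalue $1-n_kt_k$ show that $\ell(f)=\varphi(+\infty)=\sup f$. It remains to apply Theorem \ref{t2}.

B) Concavity of $h$ gives
\begin{equation}\label{e8}
(u/t)\,h(t)\le h(u)\le2h(t)\qquad\text{for}\quad0<u\le t\le\tfrac12.
\end{equation}
Let $X_h$ be the set of $\psi\in S_2$ with $\sum_nh(\min\{s_n^2(\psi),\frac12\})<\infty$. By \eqref{e8} this set is invariant under multiplication by scalars. So $F(\psi)=\|\psi\|^2\sup f$ for $\psi\notin X_h$.

Suppose that \eqref{e7} holds. Put
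$$m(t)=\sup\{h(v^2)/v\mid0<v\le\min\{t,2^{-1/2}\}\},\qquad M(t)=\int_0^tm(v)\,dv.$$
The function $m$ is finite and nondecreasing, so $M$ is convex. For $t\le2^{-1/2}$ we have
$$\tfrac14h(t^2)\le h(t^2/4)\le\tfrac t2\,m(t/2)\le M(t)\le t\,m(t)\le Ch(t^2).$$
Together with \eqref{e8} this shows that $M(2t)=O(M(t))$ as $t\to0$. Hence $X_h$ is the Orlicz ideal defined by $M$, a Banach space in which finite matrices are dense (see \cite[\S\,4.a]{LT} and \cite[Chapters 1, 2]{Si}). Its embedding in $S_2$ is continuous, since $t^2=O(M(t))$ as $t\to0$.

Let $\psi_k\to\psi\ne0$ in $X_h$. In proving that $F(\psi_k)\to F(\psi)$ we may assume that all these vectors have unit Hilbert--Schmidt norm. The series $\sum_nh(s_n^2(\psi_k))$ converges termwise to $\sum_nh(s_n^2(\psi))$. By \eqref{e5} and convexity of $M$,
$$\sum_{n\ge2N-1}M(s_n(\psi_k))\le\sum_{n\ge N}M(2s_n(\psi))+\sum_{n\ge1}M(2s_n(\psi_k-\psi)).$$
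The first sum on the right tends to zero as $N\to\infty$, and the second as $k\to\infty$. So $\Tr h(\psi_k\psi_k^*)\to\Tr h(\psi\psi^*)<\infty$. Thus $f$ is adapted to $X_h$, and Theorem \ref{t3} gives $E^f_\sigma=E^f_\mu$.

Suppose now that \eqref{e7} fails. If $h(t)/\sqrt t$ is unbounded, then assertion A and the states constructed in the proof of Theorem \ref{t2} give a maximal gap. Otherwise there are $0<u_k\le t_k\le\frac12$ with
$$h(u_k)/\sqrt{u_k}\ge4^kh(t_k)/\sqrt{t_k},\qquad h(t_k)\le2^{-k}.$$
The second inequality can be arranged because the left side of the first is bounded. Choose positive integers $m_k$ and $n_k$ with
$$\sqrt{t_k/u_k}\le m_k\le2\sqrt{t_k/u_k},\qquad2^{-k}\le n_kh(t_k)\le2^{1-k}.$$
Let the $x_k$ be independent and uniform on $\{1,\dots,m_k\}$, and put $\phi_k=\sqrt{t_k}\,\pr{x_k}\otimes I_{n_k}$. We check the conditions of Lemma \ref{l5}.

The nonzero squared singular values of $\zeta$ are the nonrandom numbers $t_k$ with multiplicities $n_k$. We have $\sum_kn_kh(t_k)\le2$, and hence $\sum_kn_kt_k<\infty$ by \eqref{e8}. Condition a) follows from \eqref{e8} by dominated convergence.

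Let $g_k\to1$ in $L^2$. For large $k$, Chebyshev's inequality shows that $|g_k(i)|\ge\frac12$ for at least $m_k/2$ values of $i$. So the block
$$\Ex[g_k\phi_k]=m_k^{-1}\sqrt{t_k}\,\diag(g_k(i))\otimes I_{n_k}$$
has at least $m_kn_k/2$ squared singular values that are not less than $u_k/16$. But
$$m_kn_kh(u_k)\ge n_k\sqrt{t_k}\,h(u_k)/\sqrt{u_k}\ge4^kn_kh(t_k)\ge2^k.$$
By \eqref{e8} the vector in condition b) lies outside $X_h$, so this condition holds.
\end{proof}

\subsection{The Renyi entropy}

Let $R_p(\rho)=(1-p)^{-1}\log\Tr\rho^p$. As usual, $R_0$ is the logarithm of the rank, $R_1$ is the von Neumann entropy, and $R_\infty(\rho)=-\log\|\rho\|_{\rm op}$. For $p\in[0,1]$ we have $R_p\in\mathcal F$. For $p>1$ the function $R_p$ is finite and continuous.

\begin{corollary}\label{c1}
If $\frac12\le p\le1$, then $E^{R_p}_\sigma=E^{R_p}_\mu$ at all states. There is a separable state with finite marginal von Neumann entropies at which $E^{R_p}_\sigma=+\infty$ for all $p\in[0,\frac12)$.
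\end{corollary}

\begin{proof}
For $0<p<1$ take $h(t)=t^p-t$ and $\varphi(u)=(1-p)^{-1}\log(1+u)$. For $p=1$ take $h(t)=-t\log t$ and $\varphi(u)=u$. Condition \eqref{e7} holds exactly when $p\ge\frac12$.

For the second assertion take the state \eqref{e3} with $b_i=i^{-1}\log^{-3}(i+1)$, $i\ge1$. Both its marginals equal $\beta^{-1}\diag(b_i)$ and have finite entropy. Since $\sum_{i>N}b_i^{2p}=\infty$ for all $N$ and all $p<\frac12$, Lemma \ref{l4} applies.
\end{proof}

The Tsallis entropies, which correspond to a linear $\varphi$, have the same threshold $p=\frac12$.

\begin{corollary}\label{c2}
Let $p\in[0,+\infty]$.

{\rm 1)} The equality $\sco(R_p\circ\Phi)=\cco(R_p\circ\Phi)$ holds for all quantum channels $\Phi$ and all input states if and only if $p\ge\frac12$.

{\rm 2)} The equality $\co(R_p\circ\Phi)=\cco(R_p\circ\Phi)$ holds for all quantum channels $\Phi$ and all input states if and only if $p>1$. In this case the function $\co(R_p\circ\Phi)$ is continuous.
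\end{corollary}

\begin{proof}
For $p>1$ apply Theorem \ref{t1}, A with $\alpha\equiv0$.

Let $p\le1$, and let $V$ be a Stinespring isometry of $\Phi$, with the output and environment spaces enlarged to infinite dimension if necessary. Every ensemble with barycenter $V\rho V^*$ is carried by states supported in the range of $V$. So P1) gives
$$\sco(R_p\circ\Phi)(\rho)=E^{R_p}_\sigma(V\rho V^*),\qquad\cco(R_p\circ\Phi)(\rho)=E^{R_p}_\mu(V\rho V^*).$$
Assertion 1) now follows from Corollary \ref{c1}. For $p<\frac12$ the partial trace is a counterexample.

Finally, let $p\le1$, let $\Phi$ be the identity channel, and let $R_p(\rho)=\infty$. The states with finite $R_p$ form a convex set, so $\co R_p(\rho)=\infty$. The spectral decomposition gives $\sco R_p(\rho)=0$.
\end{proof}

In \cite[Example 4]{Sh} these equalities were obtained for $p\ge1$ at states with finite output von Neumann entropy.

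\section{Possible generalizations}\label{s5}

Theorem \ref{t1} uses no tensor product structure, so it also applies to convex roofs in multipartite systems.

Theorem \ref{t2} holds for the whole class $\mathcal F$. Our criteria for coincidence of the two roofs cover the adapted functions and all functions of the form \eqref{e6}, but not the whole of $\mathcal F$. Normability of a single ideal cannot be the general answer. If the roofs coincide for $f_1$ and for $f_2$, then they coincide for $\min\{f_1,f_2\}\in\mathcal F$, as one sees by splitting a measure according to which function is smaller. For unbounded functions adapted to ideals $X_1$ and $X_2$, the homogeneous form of this minimum is finite exactly on $X_1\cup X_2$, which need not be a linear space. We have not found an explicit criterion of coincidence for an arbitrary $f\in\mathcal F$.

\end{document}
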